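\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\\}

\title{Integral Multiterminal Flows beyond Trees:\\ A Subquadratic and a Linear-time Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of sending a maximum amount of integral flow between distinct terminals of an undirected graph with $n$ vertices and $m$ edges, and of finding a cut-system that certifies its optimality. Xiao and Nagamochi solved it in $O(n)$ time in trees. Iwata and Yokoi later solved it in $O(m^2)$ time in general graphs with unit capacities, where it is Mader's edge-disjoint $T$-paths problem. We improve both results by deterministic algorithms. The first runs in $O(m^{3/2})$ time in every graph with unit capacities, and hence in $O(C^{3/2})$ time for total capacity $C$. It moves the vertices along a subdivided star, keeps a laminar family of blossoms, and augments along many paths in each linear-time phase. The second runs in $2^{O(k\log(k+1))}n$ time in graphs of treewidth $k$, for arbitrary capacities and any number of terminals. The theorem for trees is its case $k=1$.
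\end{abstract}

\section{Introduction}

By the theorem of Ford and Fulkerson~\cite{FF}, a maximum flow between two terminals is certified by a cut, and it can be chosen integral when the capacities are integers. The \emph{maximum multiterminal flow problem} has a set $T$ of terminals, and counts the flow between any two of them. With three or more terminals, integrality becomes a real restriction, because a set of non-terminals with odd boundary capacity must waste one unit. Mader~\cite{Mader} showed that this parity effect accounts exactly for the optimum of the \emph{integral multiterminal flow problem}. The case of unit capacities is the \emph{edge-disjoint $T$-paths problem}.

In trees, Costa and Billionnet~\cite{CB} solved the integral problem in $O(n^2)$ time. Xiao and Nagamochi~\cite{XN} reduced this to $O(n)$, and asked for fast algorithms in wider classes of graphs. In general graphs with unit capacities, the best bound known to us is the $O(m^2)$ time of Iwata and Yokoi~\cite{IY}, who add one path at a time. In contrast, $O(m^{3/2})$ time has long been known for two terminals~\cite{ET} and for matchings~\cite{MV}.

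In this paper, we find a maximum integral flow and a minimum cut-system deterministically
\begin{itemize}
\item in $O(C^{3/2})$ time in any graph of total capacity $C$, and thus in $O(m^{3/2})$ time for edge-disjoint $T$-paths (Theorem~\ref{th:general}); and
\item in $O(n)$ time in graphs of bounded treewidth, with no restriction on the capacities or on $|T|$ (Theorem~\ref{th:tw}).
\end{itemize}
Most of the paper is devoted to the first result. The second contains the main theorem of~\cite{XN}.

The first algorithm draws on several known ideas. Dual solutions made of positions in a tree and of odd sets come from work on minimum-cost $T$-paths by Karzanov~\cite{Kar} and by Hirai and Pap~\cite{HP}; see also~\cite{KPS}. Relaxing complementary slackness, so that an edge cannot be reused right after an augmentation, is a device of Gabow and Tarjan~\cite{GT}, developed further by Duan and Pettie~\cite{DP}. Balancing phases against single augmentations goes back to~\cite{HK,ET}. What we add is a way to carry out a phase for $T$-paths by a linear-time matching computation, with a proof that no path returns to the terminal where it started.

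Section~\ref{sec:pre} fixes notation and collects known results. Section~\ref{sec:cubic} reduces the degrees to three and defines the states of our algorithm. Section~\ref{sec:basic} introduces three operations on states, and Section~\ref{sec:main} proves the main lemma on the dual adjustment. Section~\ref{sec:alg} assembles the $O(C^{3/2})$-time algorithm. Section~\ref{sec:tw} treats bounded treewidth, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

This section defines flows and cut-systems, mostly in the notation of~\cite{XN}, and states the results that we use.

\head{Graphs and Instances}
Graphs are undirected and loopless, and may have parallel edges. An instance $(G,T,c)$ has a connected graph $G=(V,E)$, a set $T\subseteq V$ of at least two terminals, and positive integer capacities $c$ of sum $C$. Vertices in $V-T$ are \emph{inner}, and an edge incident to a terminal is a \emph{terminal edge}. For $X\subseteq V$, let $E(X)$ be the set of edges with exactly one end in $X$, and let $c(X)$ be their total capacity. Running times refer to a RAM on which an arithmetic operation on capacities takes unit time.

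\head{Flows}
A \emph{$T$-path} joins two distinct terminals through inner vertices. An (integral) \emph{flow} is a function $f$ on $E$ that is a sum of incidence vectors of $T$-paths. Its value $\alpha(f)$ is the number of these paths. Let $\nu=\nu(c)$ be the largest value of a flow $f\le c$. A \emph{packing} is a set of edge-disjoint $T$-paths.

\head{Cut-Systems}
A \emph{cut-system} $\mathcal X$ consists of disjoint sets $X_t$, $t\in T$, each inducing a connected subgraph, with $X_t\cap T=\{t\}$. Let $\gamma(\mathcal X)=\sum_t c(X_t)$, and let $\kappa(\mathcal X)$ count the components $W$ of $G-\bigcup_tX_t$ with $c(W)$ odd. The next theorem also holds for disconnected graphs.

\begin{theorem}\label{th:mader}
{\rm (i) (Mader~\cite{Mader})} $2\nu=\min_{\mathcal X}(\gamma(\mathcal X)-\kappa(\mathcal X))$.

{\rm (ii) (Cherkasskii~\cite{Ch}, Lov\'asz~\cite{Lo})} If $c(\{v\})$ is even for all inner vertices $v$, then $2\nu=\sum_{t\in T}\min\{c(X)\mid X\cap T=\{t\}\}$.
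\end{theorem}

It is convenient to drop the connectivity requirements. A \emph{colored partition} divides $V$ into black classes, each with at most one terminal, and white classes with no terminal. An edge $e$ costs $0$ inside a class, $c(e)$ between classes of different colors, and $2c(e)$ between two classes of the same color. The \emph{value} of the partition is the total cost of the edges minus the number of white classes $W$ with $c(W)$ odd.

\begin{lemma}\label{lem:color}
For nonnegative integer capacities $c$, the least value of a colored partition is $2\nu(c)$, and it is attained with connected classes. If $c$ is positive, any optimal colored partition yields in linear time a cut-system with $\gamma-\kappa=2\nu$.
\end{lemma}

\begin{proof}
Delete the edges of capacity zero. A cut-system, with the remaining components as white classes, is a colored partition of value $\gamma-\kappa$.

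Conversely, we modify a colored partition without increasing its value. First split each class into its components. Next recolor each terminal-free black class $Y$ white and merge it with the adjacent white classes. This saves at least $c(Y)$ in cost and loses at most $c(Y)$ odd classes. Finally merge adjacent white classes, two at a time. Each merge saves at least $2$ and loses at most two odd classes. The result is the partition of the cut-system in which $X_t$ is the component of $t$ in its original class. Now apply Theorem~\ref{th:mader}(i).
\end{proof}

Ibaraki, Karzanov and Nagamochi~\cite{IKN} solve the instances of Theorem~\ref{th:mader}(ii) in the time of $O(\log|T|)$ maximum flow computations. The general problem with unit capacities reduces to vertex-disjoint path packing and to linear matroid parity; see~\cite{CLL,IK,HI} for algorithms. To our knowledge, that route has not given a bound below $O(m^2)$. The $O(m^2)$ bound comes from the following result.

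\begin{theorem}[Iwata and Yokoi~\cite{IY}]\label{th:IY}
Given a packing of $p$ paths in a graph with $m$ unit-capacity edges, one can find in $O(m)$ time either a packing of $p+1$ paths, or disjoint sets $X_t$ with $X_t\cap T=\{t\}$ for which $\gamma-\kappa=2p$.
\end{theorem}

\head{Matchings}
We speak of \emph{nodes} in graphs where we compute matchings. Part (i) below is due to Gabow and Tarjan~\cite{GT}; a detailed proof is in~\cite{Gabow}. Part (ii) is the Gallai--Edmonds theorem~\cite[Section~3.2]{LP}, and its time bound is that of one search of Edmonds' algorithm~\cite{GT85}.

\begin{theorem}\label{th:match}
Let $M$ be a matching in a graph.

{\rm (i)} A maximal set of node-disjoint $M$-augmenting paths can be found in linear time.

{\rm (ii)} Suppose that $M$ is maximum. Let $D$ be the set of nodes exposed by some maximum matching, and let $A$ be the set of nodes outside $D$ with a neighbor in $D$. These sets can be found from $M$ in linear time. For each component $K$ of the subgraph induced by $D$, the graph $K-x$ has a perfect matching for every node $x$ of $K$, and $M$ matches all but one node of $K$ within $K$. Each node of $A$ is matched by $M$ into $D$, and has neighbors in at least two such components.
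\end{theorem}

In particular, a component $K$ is either a single node, or has at least three nodes, each with two distinct neighbors in $K$.

\section{Subcubic Instances}\label{sec:cubic}

This section simplifies the instance and describes the data kept by our algorithm. Until Theorem~\ref{th:general}, all capacities are $1$. An edge between two terminals is a $T$-path that lies on no other $T$-path, so we assume that there is no such edge.

\begin{lemma}\label{lem:cubic}
In $O(m)$ time one can construct an instance with $O(m)$ edges and the same value $\nu$ in which every inner vertex has degree at most $3$. Any packing in it can be turned in $O(m)$ time into a packing of the same size in $G$.
\end{lemma}

\begin{proof}
We replace inner vertices by graphs on new inner vertices. Contracting these graphs and shortening trails to paths proves the last claim. It remains to choose them so that $\nu$ does not decrease.

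For every $q$, the Margulis--Gabber--Galil graph is $8$-regular on $q^2$ vertices, is constructible in linear time, and has second eigenvalue at most $5\sqrt2$~\cite[Section~8]{HLW}. So every set $Y$ of at most half its vertices is left by at least $(8-5\sqrt2)|Y|/2\ge|Y|/4$ edges. Replace each inner vertex $v$ of degree $r\ge4$ by this graph $R_v$ with $q=\lceil\sqrt r\,\rceil$, dropping loops and taking five copies of each edge. Attach the $r$ edges of $v$ to distinct vertices of $R_v$.

Let $J$ be the edge set of a maximum packing in $G$. Add to $J$ four copies of each edge of each $R_v$. Since $R_v$ is connected and meets an even number of edges of $J$, we can add edges of the fifth copy so that all inner degrees become even. In the resulting subgraph, moving the smaller part of an $R_v$ across a cut does not enlarge the cut. Hence any cut separating a terminal $t$ from $T-\{t\}$ has at least as many edges as $J$ has at $t$. By Theorem~\ref{th:mader}(ii), the subgraph contains a packing of size $\nu$.

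All inner degrees are now at most $41$. Replace each inner vertex of degree $r\ge 4$ by $r$ paths with $r-1$ vertices each, and attach its $i$-th edge to an end of the $i$-th path. Join every two of the paths by an edge, using each of their vertices once. Inner degrees become at most $3$, and any disjoint pairs of the $r$ edges can be connected by disjoint paths.
\end{proof}

From now on, inner vertices have degree at most $3$.

\head{Placements}
Let $S$ be the infinite tree made of a center and one ray from the center for each terminal. A \emph{placement of height $h$} maps each $v\in V$ to a vertex $\rho(v)$ of $S$. Each terminal must lie on its own ray at distance $h$ from the center, and each inner vertex within distance $h-4$ of the center.

The \emph{length} $d(e)$ of an edge $e=uv$ is the distance between $\rho(u)$ and $\rho(v)$. If $d(e)>0$, its \emph{direction} $\dir(e,v)$ at $v$ is the first edge of the path in $S$ from $\rho(v)$ to $\rho(u)$. If $d(e)=0$, we call $e$ \emph{flat} and put $\dir(e,v)=*$. Two edges are \emph{compatible} at a common end $v$ if one of them is flat or their directions at $v$ differ.

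\head{Blossoms and States}
We keep a laminar family $\mathcal B$ of sets of inner vertices, called \emph{blossoms}. A blossom $B$ has a positive integer weight $z_B$ and a set $F_B\subseteq E(B)$ of \emph{default edges}. Its \emph{children} are the maximal blossoms properly contained in it. An inner vertex in no blossom is \emph{plain}. An edge is \emph{hidden} if some blossom contains both its ends, and \emph{visible} otherwise. Put
\[
w(e)=d(e)+\sum_{B:\ e\in E(B)-F_B}z_B-\sum_{B:\ e\in F_B}z_B .
\]
A \emph{state} consists of a placement, such a family, and a set $H$ of visible edges, subject to the following conditions.
\begin{itemize}
\item[\bf(a)] Each plain vertex meets either no edge of $H$, or exactly two, which are compatible there.
\item[\bf(b)] For each maximal blossom $B$, the set $(H\cap E(B))\triangle F_B$ consists of one edge, the \emph{base} of $B$.
\item[\bf(c)] A visible edge $e$ has $w(e)\ge2$ if $e\in H$, and $w(e)\le5$ if $e\notin H$.
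\item[\bf(d)] Every default edge $e$ has $w(e)\ge2$. If $B'\subset B$ are blossoms, then $F_{B'}$ and $F_B$ agree on $E(B')\cap E(B)$.
\item[\bf(e)] If $e\in F_B$ has the end $v\in B$, then $\dir(e,v)$ has not changed since $B$ was created.
\end{itemize}
The definition of $w$ and the second part of (d) give a fact that we use repeatedly.
\begin{itemize}
\item[($\dagger$)] Let $e=uv$ have $w(e)\ge2$, and let $u$ lie in no blossom. Suppose that $v$ lies in no blossom, or in a blossom with default edge $e$. Then $d(e)\ge2$. In particular, moving $u$ by one step in $S$ does not change $\dir(e,v)$.
\end{itemize}

\section{Basic Properties on States}\label{sec:basic}

This section represents a state by a matching, and defines the operations \textsc{Augment}, \textsc{Adjust} and \textsc{Expand}.

\head{The Auxiliary Graph}
A visible edge $e$ is \emph{eligible} if $e\in H$ and $w(e)\le3$, or if $e\notin H$ and $w(e)\ge4$. It is \emph{active} if it is eligible or belongs to $H$. Thus active edges have $w(e)\ge2$.

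The graph $\Gamma$ has one node for each maximal blossom. For an active edge $e$ with an inner end $v$, we define a node $[e,v]$. If $v$ lies in a maximal blossom $B$ and $e\in F_B$, then $[e,v]$ is the node $B$. Otherwise it is a new node, called a \emph{port at $v$}. The edges of $\Gamma$ are
\begin{itemize}
\item the \emph{link} $[e,u][e,v]$ of each eligible edge $e=uv$ with two inner ends;
\item a \emph{local edge} $[e,v][e',v]$ for any two active edges that are compatible at a plain vertex $v$; and
\item a \emph{local edge} from each maximal blossom $B$ to each port at a vertex of $B$.
\end{itemize}
Since inner degrees are at most $3$, the size of $\Gamma$ is $O(m)$.

Let $M$ consist of the links of the edges not in $H$, and of the local edges whose ports all belong to edges of $H$. By (a) and (b), $M$ is a matching. Call a maximal blossom \emph{dead} if its base is not active. A dead blossom is not covered by $M$. Let $\Gamma^\circ$ be $\Gamma$ without the dead blossoms. The exposed nodes of $\Gamma^\circ$ are the nodes $[e,v]$ of the eligible terminal edges $e\notin H$, and each arises from just one such edge.

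\head{Augmenting}
\textsc{Augment} finds a maximal set of disjoint $M$-augmenting paths in $\Gamma^\circ$. It then \emph{flips}, into or out of $H$, each edge whose link lies on one of the paths, and the exposed terminal edge of each end node of a path.

\begin{lemma}\label{lem:aug}
\textsc{Augment} produces a state whose matching is maximum in its graph $\Gamma^\circ$.
\end{lemma}

\begin{proof}
Let $M'$ be the augmented matching. The edge of a port is in the new set $H$ exactly when $M'$ covers the port by a local edge. This gives (a), as a plain vertex has at most three ports. At a blossom on none of the paths, no edge is flipped. At a blossom on a path, the old base is flipped, and so is the edge whose link or port is matched to the blossom by $M'$. The latter becomes the only base, so (b) holds. An edge entering $H$ has $w\ge4$, and an edge leaving $H$ has $w\le3$. Hence (c) holds, and \emph{no flipped edge is eligible afterwards}. Conditions (d) and (e) are unaffected.

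An edge that leaves $H$ becomes inactive, so its two nodes disappear or become dead. The new graph $\Gamma^\circ$ is therefore a subgraph of the old one, its matching is the restriction of $M'$, and its exposed nodes are exposed by $M'$. Suppose that it has an augmenting path $Q$. By maximality, $Q$ meets one of the chosen paths $P$. Then $Q$ has an interior edge $xy\in M'$ that lies on $P$. This edge is local, since the links on $P$ are gone.

If $y$ is a blossom, then the edge of the port $x$ was flipped. So $y$ is the only neighbor of $x$, a contradiction. Now let $x$ and $y$ be ports at a plain vertex. If both their edges were flipped, then each has no further neighbor except possibly the third port $r$ there, and $Q$ cannot use $r$ twice. Otherwise, say, the edge of $y$ was not flipped, and so $yr\in M$. Then the edge of $x$ entered $H$ and the edge of $r$ left $H$. Thus $r$ has disappeared, and again $y$ is the only neighbor of $x$.
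\end{proof}

\head{Adjusting}
Suppose that $M$ is maximum in $\Gamma^\circ$, and take $D$ and $A$ from Theorem~\ref{th:match}(ii). Call a component $K$ of $\Gamma^\circ[D]$ \emph{productive} if it has at least three nodes, or is a single port of a flat edge at a plain vertex. \textsc{Adjust} does the following. All notions refer to the state before the operation.
\begin{enumerate}
\item Each productive component $K$ creates a blossom $B$ with $z_B=1$. It is the union of the blossoms that are nodes of $K$ and of the plain vertices that have a port in $K$. Let $F_B$ consist of the active edges $e\in E(B)$ with $[e,v]\in K$, where $v$ is the end in $B$. We record $K_B=K$, its part of $M$, and the list of active edges with both ends in $B$. These edges become hidden and are dropped from $H$.
\item If a blossom $B$ alone forms a component of $\Gamma^\circ[D]$, then $z_B$ increases by $1$. These blossoms and the new ones are called \emph{rising}.
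\item If a maximal blossom $B$ is in $A$ or is dead, then $z_B$ decreases by $1$, and $B$ is called \emph{falling}.
\item If a vertex $v$ stays plain and has a port $[e,v]\in D$, then $v$ moves one step along $\dir(e,v)$. Every terminal moves one step away from the center.
\end{enumerate}
Step 4 is well defined. The ports in $D$ at such a vertex belong to non-flat edges and are pairwise non-adjacent, so they all have the same direction.

\begin{lemma}\label{lem:new}
Let a productive component $K$ create the blossom $B$.
\begin{enumerate}
\item[\rm(i)] Every port in $K$ is at a vertex of $B$, and every port at a vertex of $B$ is in $K\cup A$. At each formerly plain vertex of $B$, the component $K$ has a port of a flat edge or two adjacent ports.
\item[\rm(ii)] An active edge with both ends in $B$ has both its nodes in $K$.
\item[\rm(iii)] For each blossom $B'$ that is a node of $K$, the sets $F_{B'}$ and $F_B$ agree on $E(B')\cap E(B)$.
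\item[\rm(iv)] $B$ satisfies {\rm(b)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear if $K$ is a single port. Otherwise each port in $K$ has two neighbors in $K$, and at most one of them is reached by a link. So a port of $K$ at a vertex of an old maximal blossom has both that blossom and its link in $K$. A port of $K$ at a plain vertex $v$ is adjacent to a second port of $K$ at $v$, and any third edge at $v$ is compatible with one of these two. Finally, every port at a vertex of a blossom in $K$ is adjacent to that blossom.

(ii) Otherwise one of the two nodes is a port in $A$. By (i), all its neighbors lie in $K\cup A$. This contradicts the last statement of Theorem~\ref{th:match}(ii).

(iii) Let $e\in E(B')\cap E(B)$. If $e\in F_{B'}$, then $e$ is active because $B'$ is not dead, and so $e\in F_B$. If $e\in F_B-F_{B'}$, then $e$ has a port in $K$ at a vertex of $B'$. As in (i), its link lies in $K$. Thus both ends of $e$ are in $B$, a contradiction.

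(iv) Let $e\in E(B)$ have the end $v\in B$. If $e\in F_B-H$, then $[e,v]$ is a node of $K$ that is exposed, or is matched out of $K$ by the link of $e$. If $e\in H-F_B$, then $[e,v]$ is a port in $A$. It is matched by a local edge to a node of $D$, which lies in $K$ by (i). So distinct edges of $(H\cap E(B))\triangle F_B$ give distinct nodes of $K$ that are not matched within $K$.

There is exactly one such node $x$, and it does arise in this way. If $x$ is exposed or matched by a link, it gives an edge of $F_B-H$, by (ii). Otherwise $x$ is matched to a port outside $K$ at a vertex of $B$, and by (ii) the edge of this port is in $(H\cap E(B))-F_B$.
\end{proof}

By (i), the new blossoms are disjoint, so $\mathcal B$ stays laminar. The proof also shows that a new blossom properly contains each of its old blossoms. While a blossom exists, none of its vertices moves and the weights of the blossoms inside it are fixed. Hence an edge keeps its directions and its value $w$ for as long as it is hidden.

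\head{Expanding}
Let $B$ be a maximal blossom, let $b$ be its base, and let $v$ be the end of $b$ in $B$. \textsc{Expand}$(B)$ first selects a node $x$ of $K_B$.
\begin{itemize}
\item If $v$ lies in a child of $B$, then $x$ is that child.
\item Otherwise, if $b\in F_B$, then $x$ is the port $[b,v]$ of $K_B$.
\item Otherwise $b\in H$. Walk from $v$ along $b$, and onward along $H$ through plain vertices, as long as the edges are flat. If the walk arrives at a vertex $u$ where the next edge $e$ is not flat, put $\delta=\dir(e,u)$; this includes the case $e=b$, $u=v$. If it enters a blossom first, let $\delta$ be any edge of $S$ at $\rho(v)$. Choose a port $x=[e',v]$ of $K_B$ with $\dir(e',v)\ne\delta$. One exists by Lemma~\ref{lem:new}(i) and (e).
\end{itemize}
It then finds a perfect matching $N$ of $K_B-x$, by at most one augmentation of the recorded matching. It adds to $H$ each edge on the list of $B$ that has no link in $N$, and it deletes $B$ from $\mathcal B$.

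\begin{lemma}\label{lem:exp}
After \textsc{Expand}$(B)$, the new plain vertices satisfy {\rm(a)}, the children of $B$ satisfy {\rm(b)}, and the new visible edges satisfy {\rm(c)}. In the third case above, the two edges of $H$ at $v$ are $b$ and $e'$.
\end{lemma}

\begin{proof}
Consider a port $y\ne x$ of $K_B$. Its edge is listed or lies in $F_B-\{b\}$. So that edge is now in $H$ exactly when $N$ covers $y$ by a local edge. If $x$ is a port, its edge is in $H$ in the third case and not in the second. By Lemma~\ref{lem:new}(ii), an edge at a new plain vertex with no port of $K_B$ there is in $H$ only if it is $b$. Hence the edges of $H$ at such a vertex fall into pairs: those given by local edges of $N$, and the pair $b,e'$. The former are still compatible by (e), and the latter is compatible by the choice of $x$. The degree is at most $3$, so (a) follows.

Let $B'$ be a child. A listed edge in $F_{B'}$ is missing from $H$ exactly when its link covers $B'$ in $N$. A listed edge in $E(B')-F_{B'}$ is in $H$ exactly when $N$ matches its port to $B'$. The other new visible edges of $E(B')$ are in neither $F_{B'}$ nor $H$. On $E(B')\cap E(B)$, the sets $H$ and $F_{B'}$ can differ only in $b$. So the only base of $B'$ is $b$ if $x=B'$, and is the edge determined by $N$ otherwise.

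Finally, an edge added to $H$ was active when it became hidden, so it has $w\ge2$. Every other new visible edge was eligible or inactive, so it has $w\le5$.
\end{proof}

\section{Main Lemma}\label{sec:main}

This section shows that the height can be raised whenever the matching of a state is maximum.

\begin{lemma}\label{lem:main}
Suppose that $M$ is maximum in $\Gamma^\circ$ for a state of height $h$. Then \textsc{Adjust}, followed by \textsc{Expand}$(B)$ for each blossom with $z_B=0$, produces a state of height $h+1$.
\end{lemma}

\begin{proof}
Each inner vertex moves at most one step, so we obtain a placement of height $h+1$. Deleting a blossom of weight zero does not change $w$. By Lemma~\ref{lem:exp}, it suffices to verify (a)--(e) right after \textsc{Adjust}. Lemma~\ref{lem:new} gives (b) and the second part of (d), and then ($\dagger$) gives (e).

\smallskip
\emph{The change of $w$.} For an edge $e$ that stays visible and an end $v$ of $e$, define $\sigma(e,v)$ as follows.
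\begin{itemize}
\item If $v$ moves, it is $-1$ when the move is along $\dir(e,v)$, and $+1$ otherwise. It is $+1$ at a terminal.
\item If $v$ is in a rising blossom $B$, it is $-1$ when $e\in F_B$, and $+1$ otherwise.
\item If $v$ is in a falling blossom $B$, it is $+1$ when $e\in F_B$, and $-1$ otherwise.
\item In all other cases it is $0$.
\end{itemize}
For $e=uv$, the value $w(e)$ changes by at most $2$. It changes by exactly $\sigma(e,u)+\sigma(e,v)$, unless both ends move and $d(e)\le1$. By ($\dagger$), this exception does not occur for active edges.

Let $A^+$ be $A$ together with the dead blossoms. Let $e$ be an active edge that stays visible, let $v$ be an inner end, and put $x=[e,v]$. We claim:
\begin{enumerate}
\item[(1)] if $x\in D$, then $\sigma(e,v)=-1$;
\item[(2)] if $\sigma(e,v)=+1$, then $x\in A^+$;
\item[(3)] if $e\in H$, then the converses of (1) and (2) hold.
\end{enumerate}

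For (1), if $v$ stays plain, it moves along $\dir(e,v)$. If $v$ is in a rising blossom, then $x$ belongs to the component of that blossom, so $e$ is a default edge. In the remaining case, $x$ is a port adjacent to a blossom outside $D$. That blossom is in $A^+$, so it falls, and $e$ is not a default edge of it.

For (2), if $v$ is in a falling blossom, then $x$ is that blossom. Otherwise $x$ is a port at a vertex of a rising blossom, or is adjacent to the port that makes $v$ move. In both cases $x\in D\cup A$, and (1) excludes $x\in D$.

Claim (3) is immediate if $x$ is a blossom. So let $x$ be a port. As $e\in H$, it is matched by a local edge to a node $y$. Suppose that $x\in A$, so $y\in D$. Then either $v$ is in a rising blossom of which $e$ is not a default edge, or $v$ moves in the direction of the edge of $y$, which is not $\dir(e,v)$. Thus $\sigma(e,v)=+1$.

Suppose next that $\sigma(e,v)=-1$. If $v$ is in a rising blossom, then $e$ is a default edge and $x\in D$. If $v$ is in a falling blossom, then $y$ is that blossom; it is matched, so it is not dead, and $y\in A$. If $v$ moves along $\dir(e,v)$, then the edge of $y$ does not have this direction at $v$. So $y$ is outside $D$ and adjacent to the port that makes $v$ move, and again $y\in A$. In the last two cases, the mate $x$ of $y$ lies in $D$. This proves (3).

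\smallskip
\emph{Condition (c).} An edge that is not eligible has $w\ge4$ if it is in $H$, and $w\le3$ otherwise. A change by $2$ is harmless for it.

Let $e=uv\in H$ be eligible. We show that $w(e)$ does not decrease. This is clear for a terminal edge. Otherwise suppose that $\sigma(e,u)=-1$. Then $[e,u]\in D$ by (3). Its neighbor $[e,v]$ is not in $D$, since $e$ would then become hidden. Hence $[e,v]\in A^+$, and $\sigma(e,v)=+1$ by (3).

Let $e=uv\notin H$ be eligible. We show that $w(e)$ does not increase. Suppose that $\sigma(e,u)=+1$. If $u$ is a terminal, then $[e,v]$ is exposed in $\Gamma^\circ$. Otherwise $[e,u]$ is matched to $[e,v]$, so it is not dead, and it lies in $A$ by (2). In both cases $[e,v]\in D$, and $\sigma(e,v)=-1$ by (1).

\smallskip
\emph{Condition (d).} Every old or new default edge had $w\ge2$ before the operation, and hidden edges keep their value. A visible default edge is a default edge of a maximal blossom. If it is in $H$, then (c) applies. If it is eligible and not in $H$, then it had $w\ge4$. Otherwise it is the base of a dead blossom. Then $\sigma=+1$ at that end, and $w$ does not decrease.

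\smallskip
\emph{Condition (a).} Let $v$ stay plain and meet the edges $e,e'\in H$. By ($\dagger$), moving their other ends first does not change their directions at $v$. So we are done if $v$ does not move. Suppose that $v$ moves along $\delta$. As $e$ and $e'$ are compatible, we may assume that $\dir(e',v)\ne\delta$. By (2), $[e',v]\in A$. So its mate $[e,v]$ is in $D$, and $\dir(e,v)=\delta$. After the move, $e'$ points back to the old position of $v$, while $e$ is flat or points in another direction. The two edges remain compatible.
\end{proof}

\section{Algorithm Description}\label{sec:alg}

This section repeats the above operations and shows that the result is nearly optimal.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\textbf{Algorithm} \textsc{StarPack}\\
\textbf{Input:} A subcubic instance and an integer $\lambda\ge1$.\\
\textbf{Output:} A packing.
\begin{enumerate}
\item Put all inner vertices at the center. Set $h:=4$, $\mathcal B:=\emptyset$ and $H:=\emptyset$.
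\item Repeat the following \emph{phase} $\lambda$ times: \textsc{Augment}; \textsc{Adjust}; \textsc{Expand} each blossom of weight zero.
\item Put $Z(B):=\sum_{B'\supseteq B}z_{B'}$ for each blossom $B$. \textsc{Expand} all blossoms in non-decreasing order of $Z(B)$.
\item Return the $T$-paths formed by $H$.
\end{enumerate}}}
\medskip

Step 1 gives a state, since $w=4$ on terminal edges and $w=0$ elsewhere. By Lemmas~\ref{lem:aug} and~\ref{lem:main}, Step 2 ends with a state of height $h=\lambda+4$. In the next two proofs, $\mathcal B$, $z$, $d$ and $w$ are fixed at their values in this state. For an edge set $J$, we write $d(J)$ and $w(J)$ for the sums over $J$.

In Step 3, each blossom is maximal when its turn comes. By Lemma~\ref{lem:exp}, the final set $H$ satisfies (a) at all inner vertices and (c) on all edges. It also satisfies (b) for every $B\in\mathcal B$, since $H\cap E(B)$ does not change once $B$ is maximal. Condition (a) alone would allow a path to turn back across a flat edge. The order in Step 3 prevents this.

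\begin{lemma}\label{lem:paths}
The final set $H$ consists of edge-disjoint $T$-paths, each of length exactly $2h$, and of cycles of length $0$ on inner vertices.
\end{lemma}

\begin{proof}
A \emph{U-turn} is a trail $e_1,\dots,e_r$ in $H$, with $r\ge2$ and all internal vertices plain, such that $e_2,\dots,e_{r-1}$ are flat, while $e_1$ and $e_r$ are not flat and have the same direction at their internal ends. There is no U-turn at the end of Step 2. Indeed, ($\dagger$) excludes flat edges of $H$ between plain vertices, and (a) excludes $r=2$. We show that expanding a blossom $B$ with base $b$ in Step 3 creates none.

Write $Z(u)=\sum_{B'\ni u}z_{B'}$. Let $u$ be a new plain vertex, so $Z(u)=Z(B)$. Let $e=uu'\ne b$ be a flat edge of $H$. Either $u'\in B$ or $e\in F_B$. By (d), $e$ is a default edge of every blossom that contains $u$ but not $u'$. Hence
\[
2\le w(e)\le Z(u')-Z(u).
\]
So $u'$ lies in a blossom that has not been expanded yet, and $e$ lies on no U-turn.

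A new U-turn has a new plain vertex $u$ as an internal vertex. If neither of its edges at $u$ is $b$, then neither is flat, and (a) is violated. So one of them is $b$, and the third case of \textsc{Expand} applies with $v=u$. The other edge is $e'$. It is not flat, so it is an end edge of the U-turn. The rest of the U-turn leaves $v$ along $b$ and does not return to $B$ along a flat edge. It is therefore the walk that defined $\delta$. This gives $\dir(e',v)=\delta$, contrary to the choice of $e'$.

Thus the final set $H$ has no U-turn. By (a), it splits into trails between terminals and cycles on inner vertices. Under $\rho$, each of them traces a walk in the tree $S$ that never turns back. So each cycle has length $0$. A trail between terminals has positive length and traces a simple path of $S$. Its ends are therefore distinct, and its length is $2h$.
\end{proof}

\begin{lemma}\label{lem:gap}
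\textsc{StarPack} returns at least $\nu-5m/(2\lambda)$ paths, and runs in $O(\lambda m)$ time.
\end{lemma}

\begin{proof}
By the definition of $w$, every edge set $J$ satisfies
\[
w(J)=d(J)+\sum_{B\in\mathcal B}z_B\bigl(|(J\cap E(B))\triangle F_B|-|F_B|\bigr).
\]
Let $p$ be the number of paths returned, and let $J$ be the edge set of a maximum packing. Then $d(J)\ge2h\nu$, and $d(H)=2hp$ by Lemma~\ref{lem:paths}. Both $J$ and $H$ have even degree at all inner vertices, so both meet each $E(B)$ in an even number of edges. Since $|(H\cap E(B))\triangle F_B|=1$, the number $|(J\cap E(B))\triangle F_B|$ is odd, and hence at least $1$. With (c), we obtain
\[
2h(\nu-p)\le w(J)-w(H)=w(J-H)-w(H-J)\le5m .
\]
As $h>\lambda$, the first claim follows.

We store a position as a ray and a distance from the center, so lengths and directions take constant time. We store $\mathcal B$ as a forest of size $O(m)$ and keep $w(e)$ for each edge. By (d), one bit for each end of each edge represents all the sets $F_B$. Then $\Gamma$ can be built, and \textsc{Augment} and \textsc{Adjust} executed, in $O(m)$ time by Theorem~\ref{th:match}.

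Each record $K_B$ is used by one expansion, in time linear in its size, and each phase creates records of total size $O(m)$. In Step 2, the walk that defines $\delta$ has at most two flat edges, by ($\dagger$). In Step 3, the maximal flat trails of $H$ with plain internal vertices are only created and concatenated. A pointer between the two ends of each gives $\delta$ in constant time. Finally, the integers $Z(B)\le\lambda$ can be sorted by buckets.
\end{proof}

Now let $(G,T,c)$ be any instance. Replace each edge $e$ by $c(e)$ parallel edges of unit capacity, and set aside the edges between terminals. Apply Lemma~\ref{lem:cubic} and run \textsc{StarPack} with $\lambda=\lceil\sqrt C\,\rceil$; neither step needs connectivity. Convert the packing back and add the edges set aside. This takes $O(C^{3/2})$ time and gives $\nu-O(\sqrt C)$ paths. After $O(\sqrt C)$ applications of Theorem~\ref{th:IY}, we have a maximum packing and its certificate. Lemma~\ref{lem:color} turns the certificate into a cut-system. We have proved the following.

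\begin{theorem}\label{th:general}
For any instance $(G,T,c)$ of total capacity $C$, a maximum integral flow $f$, a decomposition of $f$ into $T$-paths, and a cut-system $\mathcal X$ with $\alpha(f)=(\gamma(\mathcal X)-\kappa(\mathcal X))/2$ can be found deterministically in $O(C^{3/2})$ time. In particular, a maximum set of edge-disjoint $T$-paths in a graph with $m$ edges can be found in $O(m^{3/2})$ time.
\end{theorem}

\section{Instances of Bounded Treewidth}\label{sec:tw}

This section removes the dependence on the capacities when $G$ is a simple graph of treewidth $k$. Hagerup et al.~\cite{HKNR} compute flows in such graphs in linear time when the number of terminals is bounded. We allow any number of terminals by never tabulating flows. A standard dynamic program evaluates the formula of Lemma~\ref{lem:color}. One further traversal then lowers the capacities until they themselves form a flow.

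\head{Evaluating the Formula}
In $2^{O(k)}n$ time we obtain a nice tree decomposition of width at most $2k+1$ with $O(kn)$ nodes~\cite{Kor}, \cite[Chapter~7]{Cyg}. Its root and leaves have empty bags. Each non-leaf node introduces a vertex, introduces an edge, forgets a vertex, or joins two children with the same bag. Each edge is introduced once, and each vertex is forgotten once.

A \emph{signature} at a node is a partition of its bag into black and white classes, with one bit per class. For a black class, the bit tells whether a terminal of the class has been forgotten. For a white class, it is the parity of the capacity of the introduced edges that leave the class. A node has $2^{O(k\log(k+1))}$ signatures. We allow the following transitions from children to parent, at cost $0$ unless stated otherwise.
\begin{itemize}
\item An introduced vertex joins a class, or opens a new class of either color with bit $0$.
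\item An introduced edge $e$ pays its cost of $0$, $c(e)$ or $2c(e)$. If $c(e)$ is odd and the ends are in different classes, the bits of the white classes among these two are flipped.
\item A forgotten vertex leaves its class. If it is a terminal, the class must be black with bit $0$, and the bit becomes $1$. If a white class with bit $1$ becomes empty, the cost is $-1$. Empty classes are dropped.
\item At a join, the two children must have the same classes and colors. White bits are added modulo $2$. Black bits are added, and their sum must be at most $1$.
\end{itemize}
A \emph{run} chooses a signature at each node in accordance with the transitions. Identifying the classes that share a vertex in adjacent bags turns a run into a colored partition, whose value is the cost of the run. Conversely, every colored partition with connected classes arises in this way, because the bags meeting a connected set form a subtree. By Lemma~\ref{lem:color}, the least cost of a run is $2\nu(c)$, for all nonnegative integer capacities $c$.

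For a signature $s$ at a node $x$, let $I_x(s)$ be the least cost of the transitions at $x$ and its descendants, given $s$ at $x$. Let $O_x(s)$ be the least cost of all other transitions, given $s$ at $x$. The table $I_x$ follows from the tables $I$ of the children. For a child $y$ of $x$, the table $O_y$ follows from $O_x$ and the table $I$ of the sibling of $y$, if any. Each such computation takes $2^{O(k\log(k+1))}$ time. One bottom-up pass yields all tables $I$, the value $\nu^*=\nu(c)$ and an optimal run. Lemma~\ref{lem:color} then gives a minimum cut-system.

\head{Constructing the Flow}
Start with the capacities $f:=c$, and call the following procedure at the root, where $O=0$.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\textbf{Procedure} \textsc{Lower}$(x)$
\begin{enumerate}
\item If $x$ introduces an edge $e$, lower $f(e)$ to the least nonnegative integer that keeps $\nu(f)=\nu^*$.
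\item For each child $y$ of $x$ in turn, compute $O_y$ and call \textsc{Lower}$(y)$.
\item Recompute $I_x$.
\end{enumerate}}}

\begin{lemma}
The procedure takes $2^{O(k\log(k+1))}n$ time in total, and the final function $f$ is a maximum integral flow.
\end{lemma}

\begin{proof}
The table $I_x$ depends only on the edges introduced in the subtree of $x$, and $O_x$ only on the other edges. The call at $x$ changes only edges of the first kind. By induction along the traversal, $O_x$ and all tables $I$ in the subtree are correct for the current $f$ when this call starts, and $I_x$ is correct when it returns.

Consider Step 1, and let $y$ be the child of $x$. If we set $f(e)=\xi$, then $2\nu(f)$ is the minimum of $O_x(s)+I_y(s')+j\xi$ over the allowed transitions from $s'$ to $s$. Here $j\in\{0,1,2\}$ is determined by $s'$, and the set of allowed transitions depends only on the parity of $\xi$. For each parity, the condition $\nu(f)\ge\nu^*$ is thus a list of $2^{O(k\log(k+1))}$ linear inequalities in $\xi$. One scan of the list finds the least solution of that parity, if there is one. The old value of $f(e)$ is a solution, so the smaller of the two results is the required value. This proves the time bound.

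At the end, $f\le c$ and $\nu(f)=\nu^*$. So there is a flow $g\le f$ of value $\nu^*$. If $g(e)<f(e)$ for some edge $e$, then Step 1 could have lowered $f(e)$ further, because all capacities at that time were at least their final values. Hence $f=g$.
\end{proof}

As in~\cite{XN}, the flow is returned as a function on the edges. This establishes our second result.

\begin{theorem}\label{th:tw}
Let $(G,T,c)$ be an instance in which $G$ is a simple graph with $n$ vertices and treewidth $k$. A maximum integral flow $f$ and a cut-system $\mathcal X$ with $\alpha(f)=(\gamma(\mathcal X)-\kappa(\mathcal X))/2$ can be found deterministically in $2^{O(k\log(k+1))}n$ time and space, whatever $|T|$ and $c$ are.
\end{theorem}

\section{Concluding Remarks}\label{sec:end}

We have lowered the time for edge-disjoint $T$-paths from $O(m^2)$ to $O(m^{3/2})$, and extended the linear bound for integral multiterminal flows from trees to all graphs of bounded treewidth.

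A smaller exponent in Theorem~\ref{th:general} would carry over to perfect matchings (compare~\cite{KPS}). Given a graph without isolated vertices, attach to each vertex $v$ two new terminals, by edges of capacities $\deg(v)$ and $1$. A flow that saturates all terminal edges uses at least $\deg(v)-1$ old edges at $v$, and by parity exactly that many. The unused edges then form a perfect matching, and conversely every perfect matching gives such a flow. For sparse graphs, we know of no deterministic matching algorithm with an exponent below the $3/2$ of~\cite{MV}. A randomized almost-linear time algorithm for matchings was announced recently~\cite{OAI}, and we leave open whether $T$-paths admit one.

The bound of Theorem~\ref{th:general} is only pseudo-polynomial in the capacities. When both the capacities and the treewidth are large, it does not replace the strongly polynomial algorithm of~\cite{IY}. We also leave open whether a bound close to $m^{3/2}\log C$ is possible there.

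\end{document}
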